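\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\Td}{{\mathbb T^d}}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\pat}{\partial_t}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theoremmain}{Theorem}
\renewcommand{\thetheoremmain}{\Alph{theoremmain}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title[Needle flows and power-law fluids]{Needle flows and a short proof of non-uniqueness for power-law fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Burczak, Modena and Sz\'ekelyhidi that Leray-Hopf solutions for power-law fluids in dimension $d\ge3$ are not unique when $1<q<\frac{2d}{d+2}$. The convex integration step uses a lattice of thin needles, each moving with the velocity that it carries. No oscillating profile and no time corrector are needed. The total energy may be any positive continuous function of time. The same argument yields distributional solutions with prescribed kinetic energy for $1<q<\frac{3d+2}{d+2}$.
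\end{abstract}

\maketitle

\section{Introduction}

On the torus $\Td=\RR^d/\Zd$, $d\ge3$, consider the system
\begin{equation}\label{eq:pl}
\pat v+\divv(v\otimes v)-\divv\A(Dv)+\nabla\pi=0,\qquad \divv v=0,
\end{equation}
for a null-mean velocity $v$ and a pressure $\pi$. Here $Dv$ is the symmetric gradient and
\begin{equation}\label{eq:law}
\A(Q)=(\nu_0+\nu_1|Q|)^{q-2}Q,\qquad \nu_0\ge0,\quad\nu_1>0,\quad q>1,
\end{equation}
with $\A(0)=0$. The total energy of $v$ at time $t$ is
\begin{equation}\label{eq:energy}
\int_\Td|v(t)|^2+2\int_0^t\int_\Td\A(Dv):Dv .
\end{equation}
A distributional solution in $L^\infty(L^2)\cap L^q(W^{1,q})$ whose total energy does not exceed its initial value is a \emph{Leray-Hopf solution}. The purpose of this paper is to give a short proof of two results of Burczak, Modena and Sz\'ekelyhidi \cite{BMS}:
\begin{enumerate}[(A)]
\item For $q<\frac{2d}{d+2}$ the total energy can be prescribed, and Leray-Hopf solutions are not unique.
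\item For $q<\frac{3d+2}{d+2}$ the kinetic energy can be prescribed, and distributional solutions are not unique.
\end{enumerate}

\subsection{Background and known results}
The mathematical study of \eqref{eq:pl} was begun by Ladyzhenskaya \cite{Lad}. The range $q<2$ describes shear-thinning fluids, and $q=2$ gives the Navier-Stokes equations. Throughout the paper we write
\[
p:=\frac{2d}{d+2}\in(1,2)
\]
for the exponent of the Sobolev embedding $W^{1,p}\subset L^2$. For $q>p$, weak solutions in the energy class exist by compactness \cite{DRW}. For $q\ge p+1=\frac{3d+2}{d+2}$, those with regular data are unique, see \cite{MNRR}.

Below these thresholds, (A) and (B) were obtained in \cite{BMS} by intermittent convex integration, a method due to Buckmaster and Vicol \cite{BV} and developed for transport equations in \cite{MSz,MSa}. Stochastic versions can be found in \cite{LZ,Ber}. For the Navier-Stokes equations, Sattig and Sz\'ekelyhidi \cite{SSz} replaced the iteration by a Baire category argument, while relying on the perturbation built in \cite{BMS}. Most of the work lies in that perturbation, and it is the part that we replace.

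\subsection{Our contribution}
The only property of \eqref{eq:law} that we use is the following, where $\cS$ is the space of symmetric $d\times d$ matrices:
\begin{equation}\label{eq:growth}
\A:\cS\to\cS\ \text{ is continuous},\qquad |\A(Q)|\le C(1+|Q|^{q-1}).
\end{equation}
It holds for \eqref{eq:law} because $\nu_1|\A(Q)|\le(\nu_0+\nu_1|Q|)^{q-1}$. A \emph{test field} is a divergence-free $\varphi\in C^1(\Td\times[0,1];\RR^d)$ that vanishes at $t=0$ and $t=1$.

\begin{theoremmain}\label{thm:A}
Let $d\ge3$, $1<q<\frac{2d}{d+2}$, and assume \eqref{eq:growth}. For every continuous $e:[0,1]\to(0,\infty)$ there is a null-mean $v\in C([0,1];L^2(\Td))\cap C([0,1];W^{1,q}(\Td))$ such that
\begin{enumerate}[1)]
\item $\divv v(t)=0$ for all $t$, and for every test field $\varphi$
\[
\int_0^1\int_\Td v\cdot\pat\varphi+\big(v\otimes v-\A(Dv)\big):\nabla\varphi=0;
\]
\item the total energy \eqref{eq:energy} equals $e(t)$ for all $t\in[0,1]$.
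\end{enumerate}
If two such profiles $e_1,e_2$ coincide on $[0,T]$, where $0<T\le1$, then the corresponding $v_1,v_2$ can be chosen to coincide on $[0,T]$.
\end{theoremmain}

Take $e_1\ne e_2$ non-increasing and equal on $[0,\frac12]$. Then $v_1,v_2$ are Leray-Hopf solutions with the same initial datum, and they are distinct because their energies differ.

\begin{theoremmain}\label{thm:B}
Let $d\ge3$, $1<q<\frac{3d+2}{d+2}$, $\max\{1,q-1\}<r<\frac{2d}{d+2}$, and assume \eqref{eq:growth}. Then the conclusions of Theorem \ref{thm:A} hold with $W^{1,r}$ in place of $W^{1,q}$ and with $\int_\Td|v(t)|^2$ in place of the total energy.
\end{theoremmain}

These are the first two theorems of \cite{BMS} in a slightly stronger form. There, $e$ is smooth with values in $[\frac12,1]$, and $v_1=v_2$ is obtained on $[0,T_1]$ for any given $T_1<T$. The third theorem of \cite{BMS}, on existence for arbitrary $L^2$ data, is not considered here.

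\begin{remark}
The value $\nu_1=0$ is nominally admitted in \cite{BMS}. In that case \eqref{eq:law} is linear whatever $q$ is, so its growth exponent is $2$ and it belongs to Theorem \ref{thm:B}. The proof of (A) in \cite{BMS} needs $\nu_1>0$ as well, since the bound on $\A(Q):Q$ in Lemma 1 there fails for a linear law when $q<2$.
\end{remark}

\subsection{Methodology}
Let $k$ be a unit vector, $\Omega\subset\RR^d$ a bounded open set and $\omega>0$. The field
\[
W(x,t)=\omega\,\mathbf 1_\Omega(x-\omega tk)\,k
\]
describes a rigid body in free flight. Its amplitude equals its speed, so $W\otimes W=\omega W\otimes k$, and $\pat W+\divv(W\otimes W)=0$ holds exactly. The field $W$ is not solenoidal. However, if $\Omega$ is a needle pointing along $k$, then $W$ is close in $L^2$ to its solenoidal part, and the difference can be left to the pressure.

To produce a stress $a(x,t)\,k\otimes k$, we place slightly smoothed needles on a fine moving lattice and make the volume of each proportional to the local value of $a$. The changes of volume exert a force, which is a Riemann sum for $\divv(a\,k\otimes k)$. Finally we shrink the needles at fixed energy, which makes them small in $W^{1,r}$ for $r<p$.

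Several ingredients of this scheme are borrowed. The iteration on a Reynolds stress with a prescribed energy, and the symmetric inverse of the divergence, come from De Lellis and Sz\'ekelyhidi \cite{DLS}. Removing one rank-one piece of the error at a time goes back to Nash \cite{Nash}. Concentrated travelling blocks appear in \cite{BCV,MSa,BMS}, and the jets of \cite{BCV} are already elongated in order to make their divergence small. One-sided mollification in time is a standard device of stochastic convex integration \cite{HZZ}.

The closest earlier construction is that of Bru\`e, Colombo and Kumar \cite{BCK}. It is their idea to cancel the stress by the source term of a travelling Euler flow whose size changes along its path. They use the Lamb-Chaplygin dipole, and Nguyen and Wang \cite{NW} use Hill's vortex for the three-dimensional Navier-Stokes equations. Those works reach Sobolev exponents slightly above $p$, which we do not. They require localisation of an exact vortex, averaging along long orbits, and a time corrector.

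What we add is the needle, which to our knowledge has not been used as a building block. Its equation is an algebraic identity, its divergence is handled by the Sobolev inequality, and its norms are found by one change of variables. Compared with \cite{BMS}, we need no Mikado flows, no disjointness of different directions, no time corrector, no improved H\"older inequality and no bilinear antidivergences. Nor is there a system of exponents to solve: three parameters are chosen one after another.

\subsection{Organisation of proofs}
Section \ref{sec:main} states the iteration step, and Section \ref{sec:pre} contains two standard lemmas. The needle flows are constructed in Section \ref{sec:needle}. The iteration step is proved in Section \ref{sec:step}, and both theorems in Section \ref{sec:thm}.

\subsection{Notation}
Integrals without a domain are over $\Td$, and $\bar g=\int g$. The norms $|\cdot|_s$ of $L^s(\Td)$ and $|\cdot|_{W^{1,r}}$ are taken at a fixed time. Estimates involving them are meant for all $t\in[0,1]$. Matrices carry the Euclidean norm, $(\divv M)_i=\sum_j\partial_jM_{ij}$, and $\partial_k=k\cdot\nabla$ for a vector $k$. By $\Delta^{-1}g$ we mean the null-mean solution of $\Delta\psi=g-\bar g$. Given $T\in(0,1]$, two functions or tuples of functions \emph{agree up to $T$} if they coincide for $t\in[0,T]$.

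\section{Main proposition: an iteration step}\label{sec:main}

To treat both theorems at once, we fix $\kappa\in\{0,1\}$ and $r$ with
\begin{equation}\label{eq:r}
1<r<p,\qquad r\ge q-1+\kappa,
\end{equation}
and put
\[
E[u](t):=\int|u(t)|^2+2\kappa\int_0^t\int\A(Du):Du .
\]
Theorem \ref{thm:A} is the case $\kappa=1$, $r=q$, and Theorem \ref{thm:B} is the case $\kappa=0$.

\begin{defi}
A \emph{Reynolds pair} $(u,R)$ consists of a solenoidal null-mean $u\in C^\infty(\Td\times[0,1];\RR^d)$ and $R\in C(\Td\times[0,1];\cS)$ such that, for every test field $\varphi$,
\begin{equation}\label{eq:rey}
\int_0^1\int u\cdot\pat\varphi+\big(u\otimes u-\A(Du)+R\big):\nabla\varphi=0 .
\end{equation}
\end{defi}

Since $\Id:\nabla\varphi=0$, we are free to add to $R$ any continuous multiple of $\Id$. The next proposition converts one rank-one piece of $R$ into energy.

\begin{prop}\label{prop:main}
Let $(u_0,R_0)$ be a Reynolds pair, $k$ a unit vector, $a\in C(\Td\times[0,1])$ strictly positive, and $\eta>0$. There is a Reynolds pair $(u_1,R_1)$ with
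\begin{subequations}\label{eq:main}
\begin{align}
|u_1-u_0|_{W^{1,r}}&\le\eta,\label{eq:m1}\\
|u_1-u_0|_2^2&\le\bar a+\eta,\label{eq:m2}\\
|R_1-R_0+a\,k\otimes k|_1&\le\eta,\label{eq:m3}\\
\big|E[u_1]-E[u_0]-\bar a\big|&\le\eta.\label{eq:m4}
\end{align}
\end{subequations}
If two triples $(u_0,R_0,a)$ agree up to $T$, then for the same $k$ and $\eta$ the two pairs $(u_1,R_1)$ can be chosen to agree up to $T$.
\end{prop}

\section{Preliminaries}\label{sec:pre}

\subsection{Continuity of the viscous terms}

\begin{lem}\label{lem:A}
Let $F(Q)$ be either $\A(Q)$ or $\kappa\,\A(Q):Q$. If $u_j\to u$ in $C([0,1];W^{1,r})$, then $F(Du_j)\to F(Du)$ in $C([0,1];L^1)$.
\end{lem}

\begin{proof}
By \eqref{eq:growth} and \eqref{eq:r}, $F$ is continuous and $|F(Q)|\le C(1+|Q|^r)$. A sequence converging in $L^r$ has a subsequence that converges a.e.\ and has a majorant in $L^r$. By dominated convergence, $U\mapsto F(U)$ is therefore continuous from $L^r$ to $L^1$. If $t_j\to t$, then both $Du_j(t_j)$ and $Du(t_j)$ tend to $Du(t)$ in $L^r$, so $|F(Du_j(t_j))-F(Du(t_j))|_1\to0$. As $[0,1]$ is compact, the convergence is uniform in time.
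\end{proof}

\subsection{The inverse Laplacian}
We use the following classical inequalities on $\Td$, see \cite[Chapters 7 and 9]{GT}. For $1<s<\infty$ and smooth $g$, the Calder\'on-Zygmund inequality reads
\begin{equation}\label{eq:CZ}
|\nabla^2\Delta^{-1}g|_s\le C_s|g|_s .
\end{equation}
For null-mean $g$, the inequalities of Poincar\'e, Sobolev and Morrey read
\[
|g|_{W^{1,s}}\le C_s|\nabla g|_s,\qquad |g|_2\le C|\nabla g|_p,\qquad |g|_{C^{1/2}}\le C|\nabla g|_{2d}.
\]

\begin{lem}\label{lem:ell}
For every $g\in C^\infty(\Td)$,
\[
|\nabla\Delta^{-1}g|_2\le C|g|_p,\qquad
|\nabla\Delta^{-1}g|_1\le C\sup\Big\{\Big|\int g\phi\Big| : |\phi|_{C^{1/2}}\le1\Big\}.
\]
\end{lem}

\begin{proof}
The first bound is the Sobolev inequality followed by \eqref{eq:CZ}. For the second, let $G$ be a smooth vector field with $|G|\le1$ and put $\phi=\Delta^{-1}\divv G$. Then $\int\nabla\Delta^{-1}g\cdot G=-\int g\phi$, and $|\phi|_{C^{1/2}}\le C|G|_{2d}\le C$ by Morrey's inequality and \eqref{eq:CZ}. Take the supremum over $G$.
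\end{proof}

\section{Needle flows}\label{sec:needle}

This section is the core of the paper. The tensor $\A$ plays no role in it.

\begin{prop}\label{prop:needle}
Let $1<r<p$, let $k$ be a unit vector, $a\in C^\infty(\Td\times[0,1])$ strictly positive, and $\epsilon>0$. There are a solenoidal null-mean field $w$, a symmetric tensor $S$ and a function $\pi$, all smooth on $\Td\times[0,1]$, such that
\begin{gather}
\pat w+\divv(w\otimes w)+\nabla\pi=\divv(a\,k\otimes k+S),\label{eq:w}\\
|w|_{W^{1,r}}+|S|_1+\big||w|_2^2-\bar a\big|\le\epsilon.\label{eq:west}
\end{gather}
If two functions $a$ agree up to $T$, then the two pairs $(w,S)$ can be chosen to agree up to $T$.
\end{prop}

\subsection{The needles}
The parameters are $\sigma>0$, $n\in\NN$ and $\omega\ge n$. Mollifying the indicator function of a unit cube, we obtain $\chi\in C_c^\infty(\RR^d;[0,1])$ with
\[
\int_{\RR^d}\chi=1,\qquad \int_{\RR^d}\chi(1-\chi)\le\sigma .
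\]
In this section, constants $C$ may depend on $d,r,a,\chi$, but never on $n,\omega,t$.

Let $\Lambda$ be the linear map of $\RR^d$ that multiplies $k$ by the length $\ell$ and multiplies $k^\perp$ by the width $\rho$, where
\begin{equation}\label{eq:Lambda}
\ell:=n^{d-2}\omega^{-2/d},\qquad \rho:=n^{-2}\omega^{-2/d},\qquad\text{so that}\qquad \det\Lambda=\ell\rho^{d-1}=n^{-d}\omega^{-2}.
\end{equation}
For $z\in\frac1n\Zd$ and $x\in\RR^d$ put
\[
x_z(t):=z+\omega tk,\qquad a_z(t):=a(x_z(t),t),\qquad y_z(x,t):=a_z(t)^{-1/d}\Lambda^{-1}\big(x-x_z(t)\big),
\]
and define the smooth $\Zd$-periodic function
\begin{equation}\label{eq:f}
f(x,t):=\omega\sum_{z\in\frac1n\Zd}\chi\big(y_z(x,t)\big).
\end{equation}
The $z$-th term is supported within distance $C\ell$ of $x_z(t)$. We assume $\omega$ so large, given $\chi$ and $n$, that
\begin{equation}\label{eq:disj}
C\ell<\frac1{2n}.
\end{equation}
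Each needle then lies in the open cube of side $1/n$ centred at $x_z(t)$. In particular, the needles are disjoint.

From now on, sums over $z$ run over the $n^d$ classes modulo $\Zd$. The corresponding cubes tile $\Td$, so for every $g\in C^{1/2}(\Td)$
\begin{equation}\label{eq:riemann}
\Big|n^{-d}\sum_zg(x_z(t))-\int g\Big|\le Cn^{-1/2}|g|_{C^{1/2}} .
\end{equation}
In particular $\alpha(t):=n^{-d}\sum_za_z(t)$ satisfies $\alpha\le\max a$ and $|\alpha-\bar a|\le Cn^{-1/2}$.

\subsection{Estimates}
On the $z$-th needle we substitute $y=y_z(x,t)$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:jac}
dx=\omega^{-2}n^{-d}a_z\,dy .
\end{equation}
Since the needles are disjoint and $0\le\chi\le1$, this gives
\begin{equation}\label{eq:f1}
\int\omega f=\alpha,\qquad |f|_2^2\le\alpha,\qquad |\omega f-f^2|_1\le\sigma\alpha .
\end{equation}
By \eqref{eq:jac} the support of $f$ has measure at most $C\omega^{-2}$. On it we have $|\nabla f|\le C\omega/\rho$ and $|\partial_kf|\le C\omega/\ell$. Using $\frac2p=1+\frac2d$ and $d\ge3$, we find
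\begin{equation}\label{eq:f2}
|\nabla f|_r\le\frac{C\omega^{1-\frac2r}}{\rho}=Cn^2\omega^{\frac2p-\frac2r},\qquad
|\partial_kf|_p\le\frac{C\omega^{1-\frac2p}}{\ell}=Cn^{2-d}\le\frac Cn .
\end{equation}

It remains to identify the force exerted by the changes of volume.

\begin{lem}\label{lem:force}
The function $h:=(\pat+\omega\partial_k)f-\partial_ka$ satisfies $|\nabla\Delta^{-1}h|_1\le Cn^{-1/2}$.
\end{lem}

\begin{proof}
The operator $\pat+\omega\partial_k$ annihilates $x-x_z(t)$, so $(\pat+\omega\partial_k)y_z=-\frac{\dot a_z}{d\,a_z}\,y_z$. Hence on the $z$-th needle
\[
(\pat+\omega\partial_k)f=\omega\,\frac{\dot a_z}{a_z}\,\theta(y_z),\qquad \theta(y):=-\frac1d\,y\cdot\nabla\chi(y).
\]
Integration by parts gives $\int_{\RR^d}\theta=\int_{\RR^d}\chi=1$. Let $|\phi|_{C^{1/2}}\le1$. By \eqref{eq:jac},
\[
\int\phi\,(\pat+\omega\partial_k)f=n^{-d}\sum_z\frac{\dot a_z}{\omega}\int_{\RR^d}\theta(y)\,\phi\big(x_z+a_z^{1/d}\Lambda y\big)\,dy .
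\]
By \eqref{eq:disj}, the last integral differs from $\phi(x_z)$ by at most $Cn^{-1/2}$. Moreover,
\[
\frac{\dot a_z}{\omega}=\partial_ka(x_z,t)+\frac1\omega\,\pat a(x_z,t),
\]
and $\omega\ge n$. Up to an error $Cn^{-1/2}$, the right-hand side is thus the Riemann sum of $\phi\,\partial_ka$. Now \eqref{eq:riemann} gives $|\int h\phi|\le Cn^{-1/2}$, and Lemma \ref{lem:ell} concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:needle}}
Let $w$ be the solenoidal null-mean part of $fk$, that is,
\[
w:=fk+w_c,\qquad w_c:=-\bar fk-\nabla\Delta^{-1}\partial_kf .
\]
With $\psi:=\Delta^{-1}h$, put
\[
S:=\big(w\otimes w-\omega f\,k\otimes k\big)+\big(k\otimes\nabla\psi+\nabla\psi\otimes k\big),\qquad
\pi:=\partial_k\psi+\Delta^{-1}\partial_k\pat f .
\]

\emph{The equation.} The definition of $h$ yields $\pat f=h+\partial_k(a-\omega f)$, and therefore $\pat\bar f=\bar h$. Consequently
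\[
\pat w=(h-\bar h)k+\divv\big((a-\omega f)\,k\otimes k\big)-\nabla\Delta^{-1}\partial_k\pat f .
\]
Inserting $(h-\bar h)k=\divv(k\otimes\nabla\psi+\nabla\psi\otimes k)-\nabla\partial_k\psi$ and adding $\divv(w\otimes w)$ to both sides, we obtain \eqref{eq:w}.

\emph{The bounds.} Poincar\'e's inequality, \eqref{eq:CZ} and \eqref{eq:f2} give
\[
|w|_{W^{1,r}}\le C|\nabla f|_r\le Cn^2\omega^{\frac2p-\frac2r}.
\]
By \eqref{eq:f1}, Lemma \ref{lem:ell} and \eqref{eq:f2},
\[
|w_c|_2\le\frac\alpha\omega+C|\partial_kf|_p\le\frac Cn .
\]
Both $|w\otimes w-\omega f\,k\otimes k|$ and $\big||w|^2-\omega f\big|$ are bounded pointwise by
\[
|\omega f-f^2|+2f|w_c|+|w_c|^2 .
\]
By \eqref{eq:f1}, the integral of this function is at most $\sigma\alpha+C/n$. We combine this with Lemma \ref{lem:force}, with $\int\omega f=\alpha$ and with $|\alpha-\bar a|\le Cn^{-1/2}$, and arrive at
\[
|w|_{W^{1,r}}+|S|_1+\big||w|_2^2-\bar a\big|\le2\sigma\max a+Cn^{-1/2}+Cn^2\omega^{\frac2p-\frac2r}.
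\]

\emph{The parameters.} First take $\sigma$ so small that the first term on the right is at most $\epsilon/3$. This fixes $\chi$, and hence $C$. Next take $n$ so large that the second term is at most $\epsilon/3$. Finally take $\omega\ge n$ so large that \eqref{eq:disj} holds and the third term is at most $\epsilon/3$, which is possible because $r<p$. This proves \eqref{eq:west}.

Given two functions $a$, we make each of these three choices for both at once. For fixed $\chi,n,\omega$, the values of $w$ and $S$ at time $t$ depend only on $a(\cdot,t)$ and $\pat a(\cdot,t)$. This proves the last claim. \qed

\section{Proof of the main Proposition \ref{prop:main}}\label{sec:step}

Let $\epsilon>0$. Extend $a$ to negative times by $a(\cdot,0)$, and convolve it in space and time with a nonnegative mollifier supported in $\{t>0\}$. If the mollification scale is small, we obtain a smooth positive $\tilde a$ on $\Td\times[0,1]$ with $|\tilde a-a|\le\epsilon$. Its value at time $t$ depends only on the restriction of $a$ to $[0,t]$.

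Let $w,S$ be given by Proposition \ref{prop:needle} for $\tilde a$ and $\epsilon$, and define
\begin{align*}
u_1&:=u_0+w,\\
R_1&:=R_0-\tilde a\,k\otimes k-S-u_0\otimes w-w\otimes u_0+\A(Du_1)-\A(Du_0).
\end{align*}
The tensor $R_1$ is continuous and symmetric, and
\[
u_1\otimes u_1-\A(Du_1)+R_1=\big(u_0\otimes u_0-\A(Du_0)+R_0\big)+\big(w\otimes w-\tilde a\,k\otimes k-S\big).
\]
Thus $(u_1,R_1)$ is a Reynolds pair, by \eqref{eq:rey} and \eqref{eq:w}. From \eqref{eq:west} we get
\begin{align*}
|u_1-u_0|_{W^{1,r}}&\le\epsilon,\qquad\quad |u_1-u_0|_2^2\le\bar a+2\epsilon,\\
|R_1-R_0+a\,k\otimes k|_1&\le2\epsilon+2\epsilon|u_0|_\infty+|\A(Du_1)-\A(Du_0)|_1,\\
\big|E[u_1]-E[u_0]-\bar a\big|&\le2\epsilon+2\epsilon|u_0|_\infty+2\kappa\int_0^1\big|\A(Du_1):Du_1-\A(Du_0):Du_0\big|_1\,dt .
\end{align*}
As $\epsilon\to0$, the first line shows that $u_1\to u_0$ in $C([0,1];W^{1,r})$. By Lemma \ref{lem:A}, the right-hand sides of the other two lines tend to zero uniformly in time. Hence \eqref{eq:main} holds for all small $\epsilon$.

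Suppose that two triples $(u_0,R_0,a)$ agree up to $T$. Use the same $\epsilon$ and the same mollifier for both. The two functions $\tilde a$ then agree up to $T$. By Proposition \ref{prop:needle} we can arrange the same for the pairs $(w,S)$, and therefore for the pairs $(u_1,R_1)$. \qed

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:thm}

Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\RR^d$. Let $k_1,\dots,k_N$, with $N=d^2$, be the unit vectors $\mathbf e_i$ and $(\mathbf e_i\pm\mathbf e_l)/\sqrt2$, $i<l$. For $R\in\cS$, set $c_j(R):=R_{ii}$ in the first case and $c_j(R):=\pm R_{il}$ in the second. Then
\begin{equation}\label{eq:dec}
\sum_jc_j(R)\,k_j\otimes k_j=R,\qquad \sum_jk_j\otimes k_j=d\,\Id,\qquad |c_j(R)|\le|R| .
\end{equation}
Fix $e_*$ with $0<e_*\le\min e$. We construct Reynolds pairs $(u_m,R_m)$, $m\ge0$, such that for all $t\in[0,1]$
\begin{equation}\label{eq:ind}
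\big|E[u_m]-(1-2^{-m})e\big|+2N|R_m|_1<2^{-m-1}e .
\end{equation}
The pair $(u_0,R_0)=(0,0)$ satisfies \eqref{eq:ind} with $m=0$.

\subsection{The inductive step}
Assume \eqref{eq:ind}. The energy to be added,
\[
g:=(1-2^{-m-1})e-E[u_m],
\]
is a continuous function of time with $2N|R_m|_1<g<2^{-m}e$. Put
\[
b_j:=c_j(R_m)+|R_m|,\qquad \gamma(t):=\frac1N\Big(g(t)-\sum_j\bar b_j(t)\Big),\qquad a_j:=b_j+\gamma .
\]
Since $0\le b_j\le2|R_m|$, we have $\gamma>0$. The functions $a_j$ are therefore continuous and strictly positive. By their definition and \eqref{eq:dec},
\[
\sum_j\bar a_j=g,\qquad \sum_ja_j\,k_j\otimes k_j=R_m+d\,(|R_m|+\gamma)\,\Id=:R_m' .
\]
Starting from the Reynolds pair $(u_m,R_m')$, apply Proposition \ref{prop:main} $N$ times in succession, with $(a_1,k_1),\dots,(a_N,k_N)$ and
\[
\eta:=\frac{2^{-m}e_*}{16N^2}.
\]
Call the result $(u_{m+1},R_{m+1})$. Summing \eqref{eq:m3} and \eqref{eq:m4} over the $N$ applications gives
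\[
|R_{m+1}|_1\le N\eta,\qquad \big|E[u_{m+1}]-(1-2^{-m-1})e\big|\le N\eta .
\]
As $N\eta+2N^2\eta\le3N^2\eta<2^{-m-2}e$, inequality \eqref{eq:ind} holds for $m+1$. From \eqref{eq:m1} and \eqref{eq:m2} we also get
\begin{equation}\label{eq:cauchy}
|u_{m+1}-u_m|_{W^{1,r}}\le N\eta\le2^{-m}e_*,\qquad
|u_{m+1}-u_m|_2\le N(g+\eta)^{1/2}\le N\big(2^{1-m}\max e\big)^{1/2}.
\end{equation}

\subsection{Passage to the limit}
By \eqref{eq:cauchy}, $u_m$ converges in $C([0,1];L^2)\cap C([0,1];W^{1,r})$ to a solenoidal null-mean field $v$. By \eqref{eq:ind} and Lemma \ref{lem:A},
\[
u_m\otimes u_m-\A(Du_m)+R_m\to v\otimes v-\A(Dv)\qquad\text{in }C([0,1];L^1).
\]
Passing to the limit in \eqref{eq:rey} proves 1). Lemma \ref{lem:A} also gives $E[u_m]\to E[v]$, while $E[u_m]\to e$ by \eqref{eq:ind}. This proves 2).

\subsection{Non-uniqueness}
Let $e_1=e_2$ on $[0,T]$. Run the two iterations side by side, with a common $e_*$. Suppose that the two pairs $(u_m,R_m)$ agree up to $T$, as they do for $m=0$. At time $t$, the functions $a_j$ and $R_m'$ depend only on $e(t)$, on $R_m(t)$ and on the restriction of $u_m$ to $[0,t]$. So they too agree up to $T$. By the last claim of Proposition \ref{prop:main}, used $N$ times, the two pairs $(u_{m+1},R_{m+1})$ can be chosen to agree up to $T$. In the limit, $v_1=v_2$ on $[0,T]$. \qed

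\end{document}
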